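\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gn}[1]{\|#1\|_\Gamma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Anisotropic compressed sensing at the optimal sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In compressed sensing, a sparse vector is reconstructed from a few random linear measurements. Kueng and Gross showed that the measurement ensemble need not be isotropic, as long as both the ensemble and its dual are incoherent, and asked whether the condition on the dual is needed. We show that it is not, and we determine the optimal sampling rate. If the squared entries of the measurement vectors are at most $\mu$ and their second moment matrix has smallest eigenvalue $\lambda$, then $O((\mu/\lambda)\,s\log(n/\varepsilon))$ measurements recover a fixed $s$-sparse vector in $\CC^n$ with probability $1-\varepsilon$. A lower bound matches this in all parameters. The result is a special case of an escape theorem for arbitrary convex cones, which also covers low-rank matrices and noisy data. The proof combines a factorization lemma for cones with a truncated golfing scheme.
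\end{abstract}

\section{Introduction and Results}

A vector $x\in\CC^n$ with at most $s$ non-zero entries can often be computed from far fewer than $n$ linear measurements \cite{CRT,Donoho}. A basic problem of compressed sensing is to find out how many are needed when the measurements are drawn from a prescribed distribution.

To be precise, let $a,a_1,\dots,a_m$ be independent random vectors in $\CC^n$ with a common distribution, called the \emph{ensemble}. The \emph{sampling matrix} $A$ acts by $(Ah)_i=m^{-1/2}\langle a_i,h\rangle$. We say that $x$ is \emph{recovered} if it is the only solution of
\begin{equation}\label{eq:l1}
\min_{\bar x}\|\bar x\|_1\quad\text{subject to}\quad A\bar x=Ax.
\end{equation}
Throughout, $n\ge2$ and $\omega\ge1$, logarithms are natural, and $C,c$ denote positive absolute constants. Put $\Sigma=\EE[aa^*]^{1/2}$. Our bound involves two parameters of the ensemble.
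\begin{description}
\item[Completeness] The smallest eigenvalue $\lambda$ of $\Sigma^2$ is positive.
\item[Incoherence] The bound $\|a\|_\infty^2\le\mu$ holds almost surely.
\end{description}
The ratio $\mu/\lambda$ is at least $1$ and is unchanged when the ensemble is rescaled. The ensemble is \emph{isotropic} if $\Sigma=\Id$.

Our starting point is the following theorem.

\begin{theorem}[Kueng and Gross \cite{KG}]\label{thm:KG}
Scale the ensemble so that the largest eigenvalue of $\Sigma^2$ is $1/\lambda$. Then $\kappa=1/\lambda$ is the condition number of $\Sigma$. Suppose that, almost surely,
\begin{equation}\label{eq:dual}
\|a\|_\infty^2\le\mu'\qquad\text{and}\qquad\|\Sigma^{-2}a\|_\infty^2\le\mu'.
\end{equation}
If $m\ge C\kappa\mu'\omega^2s\log n$, a fixed $s$-sparse vector is recovered with probability at least $1-e^{-\omega}$.
\end{theorem}

Kueng and Gross left open whether the second condition in \eqref{eq:dual}, incoherence of the dual ensemble, can be removed. Without it, their bounds are quadratic in $s$ or contain an additional commutator term. We prove:

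\begin{theorem}[Main Theorem]\label{thm:main}
Fix an $s$-sparse vector $x\in\CC^n$. If
\[
m\ge C\,\frac{\mu}{\lambda}\,s\,(\log n+\omega),
\]
then $x$ is recovered with probability at least $1-e^{-\omega}$.
\end{theorem}

In the setting of Theorem~\ref{thm:KG} one may take $\mu=\mu'$, and then $\mu/\lambda=\kappa\mu'$. So the dual condition disappears at no cost in the rate, the largest eigenvalue no longer plays a role, and $\omega^2\log n$ becomes $\log n+\omega$. As far as we know, the additive dependence on $\omega$ is new even for general isotropic ensembles. The gain concerns the dependence on the parameters: our proof gives $C=2^{24}$, which is larger than the constant in \cite{KG}.

As an example, let the entries of $a$ be pairwise independent and uniform on $\{0,1\}$. Then $\mu/\lambda=4$, so $O(s\log n)$ measurements suffice. On the other hand $\kappa=\sqrt{n+1}$, and after scaling $\mu'\ge(\Sigma^{-2})_{11}=\kappa n/(n+1)$. Thus $\kappa\mu'\ge n$, and Theorem~\ref{thm:KG} asks for order $ns\log n$ measurements.

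No better bound in terms of $\mu/\lambda$, $s$, $n$ and $\omega$ is possible.

\begin{proposition}[Optimality]\label{prop:lower}
Let $\mu\ge1$, let $s\ge2$ be a power of two, and let $n$ be a multiple of $s$. There are an isotropic ensemble with $\|a\|_\infty^2\le\mu$ and an $s$-sparse vector whose recovery with probability at least $1-e^{-\omega}$ requires $m\ge\mu s(\log n+\omega)/11$.
\end{proposition}

\subsection{Improvements}

Sparsity enters our proof only through one inequality on the \emph{descent cone}
\[
D(x)=\{h:\ \|x+th\|_1\le\|x\|_1\text{ for some }t>0\}.
\]
This cone is convex, and $x$ is recovered exactly when $D(x)\cap\ker A=\{0\}$. We prove a theorem about arbitrary convex cones, and we prove it for matrices. For $a,h\in\CC^{n\times n}$, let $\langle a,h\rangle=\tr(a^*h)$, and let $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ be the nuclear, Frobenius and operator norms. Define $A$ as before and $\Sigma\ge0$ by $\|\Sigma h\|_2^2=\EE|\langle a,h\rangle|^2$. Vectors are included as diagonal matrices.

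\begin{theorem}[Convex cones]\label{thm:cone}
Let $a$ be a random $n\times n$ matrix with $\|a\|_\infty^2\le\mu$ almost surely, where $\mu>0$. Let $r\ge1$, and let $D$ be a convex cone such that
\begin{equation}\label{eq:cone}
\mu\|h\|_1^2\le r\,\|\Sigma h\|_2^2\qquad\text{for all }h\in D.
\end{equation}
\begin{enumerate}
\item[(i)] If $m\ge2^{22}r(\log n+\omega)$, then with probability at least $1-e^{-\omega}$ no non-zero element of $D$ lies in $\ker A$.
\item[(ii)] If $m\ge Cr(\log(nr)+\omega)$, then with probability at least $1-e^{-\omega}$ all $h\in D$ satisfy
\[
\|\Sigma h\|_2^2\le C\Lambda\,\|Ah\|_2^2,\qquad\text{where}\quad\Lambda=1+\frac{r\log n\,\log m}{m}.
\]
\end{enumerate}
\end{theorem}

Here $\Sigma$ may be singular. To deduce the Main Theorem, let $x$ be supported on a set $T$ of size $s$. By the triangle inequality, every $h\in D(x)$ has $\|h_{T^c}\|_1\le\|h_T\|_1$, and hence $\|h\|_1\le2\|h_T\|_1$. Therefore \eqref{eq:cone} holds with $r=4\mu s/\lambda_T$, where
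\[
\lambda_T=\inf\Big\{\frac{s\|\Sigma h\|_2^2}{\|h_T\|_1^2}:\ h\ne0,\ \|h_{T^c}\|_1\le\|h_T\|_1\Big\}\ \ge\ \lambda
\]
is the compatibility constant of \cite{vdGB}. This gives Theorem~\ref{thm:main} and part (a) of the next statement.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] In Theorem~\ref{thm:main}, $\lambda$ may be replaced by $\lambda_T$ whenever $\lambda_T>0$, even if $\lambda=0$.
\item[(b)] Theorem~\ref{thm:main} holds for $n\times n$ matrices $x$ of rank at most $s$, with the nuclear norm in \eqref{eq:l1} and the operator norm in the definition of $\mu$.
\item[(c)] Fix any $x\in\CC^n$ and a set $T$ of size $s$. Let $r=8\mu s/\lambda$ and $m\ge Cr(\log(nr)+\omega)$. With probability at least $1-e^{-\omega}$, the following holds for all $y$ and $\eta$ with $\|y-Ax\|_2\le\eta$. Every minimizer $x^\star$ of $\|\bar x\|_1$ subject to $\|A\bar x-y\|_2\le\eta$ satisfies
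\[
\|x^\star-x\|_2\le C\sqrt\Lambda\,\Big(\frac{\eta}{\sqrt\lambda}+\frac{\|x_{T^c}\|_1}{\sqrt s}\Big).
\]
\end{enumerate}
\end{corollary}

Part (a) plays the role of the refinement by sparse condition numbers in \cite{KG}. The argument there uses a bound on $\|P_T\Sigma^{-2}P_T\|_\infty$, where $P_T$ is the coordinate projector, and this norm is at least $1/\lambda_T$. Part (b) carries out the extension to low-rank matrices proposed in \cite{KG}, for ensembles that are bounded in operator norm.

Neither the convexity of $D$ nor the factor $\Lambda$ can be removed from Theorem~\ref{thm:cone}.

\begin{proposition}\label{prop:walsh}
Let $n$ be a power of four, let $s=\sqrt n$, and let $a$ be a uniformly random row of the $n\times n$ Walsh matrix with entries $\pm1$. Fix $x$ with exactly $s$ non-zero entries. If $s\log n\le m\le cs\log^2n$, then with probability tending to one as $n\to\infty$,
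\begin{enumerate}
\item[(a)] $\ker A$ contains a non-zero $s$-sparse vector, and
\item[(b)] some non-zero $h\in D(x)$ has $\|h\|_2^2\ge c\,(s\log^2n/m)\,\|Ah\|_2^2$.
\end{enumerate}
\end{proposition}

Part (a) is a case of the theorem of B{\l}asiok et al.\ \cite{BLLMR}, and (b) is a short consequence of that theorem. In this example the $s$-sparse vectors form a non-convex cone satisfying \eqref{eq:cone} with $r=s$. Convexity thus saves a full logarithmic factor.

\section{Relation with previous work and history}

Guarantees for a fixed signal are usually proved by constructing a dual certificate. Cand\`es, Romberg and Tao \cite{CRT} reached the rate $s(\log n+\omega)$ in this way for the discrete Fourier transform. Gross \cite{Gross} developed the golfing scheme for low-rank matrices, and Cand\`es and Plan \cite{CP} adapted it to all isotropic vector ensembles, obtaining the rate $\mu s\,\omega\log n$. Chun and Adcock \cite{CA} obtained the logarithmic factor $\log n+\omega+(\omega+\log s)\log s$. When $s$ and the inverse failure probability are powers of $n$, both bounds have order $\mu s\log^2n$, while Theorem~\ref{thm:main} gives $\mu s\log n$. The anisotropic theory of \cite{KG} was extended to infinite dimensions in \cite{AS}, and matrix completion in non-orthogonal bases was studied in \cite{TL}. These works keep coherence assumptions on a dual system.

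A second line of work controls all sparse vectors at once, through the restricted isometry property (RIP) and its variants. Anisotropic ensembles were treated by Rudelson and Zhou \cite{RZ} and by Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR}. The best general bound we know is that of Adcock, Brugiapaglia and Gupta \cite{ABG}:
\[
m\ge Cr\big(\log^2(2r)\log n+\omega\big),\qquad r=\mu s/\lambda.
\]
It already involves only $\mu/\lambda$ and needs no dual condition. For orthogonal transforms with entries of modulus one, Burstein, Iosevich and Krause \cite{BIK} recently improved the RIP bound of Haviv and Regev \cite{HR} to $s\log(2s)\log(2en/s)$. This is sharp for Walsh matrices \cite{BLLMR}. Our results compare with these as follows.
\begin{itemize}
\item We save the factor $\log^2(2r)$ in the main term of \cite{ABG}. For $s=n^\theta$ with $0<\theta<1$, we save a factor $\log n$ over \cite{BIK}.
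\item Those results are uniform in $x$, and ours are not. By Proposition~\ref{prop:walsh}(a), no uniform theorem can reach our rate.
\item Our noise bound has the factor $\sqrt\Lambda=O(\sqrt{\log m})$. The usual certificate argument has $\sqrt s$ in its place (see e.g.\ \cite{CA}), and the uniform results have a constant. Polylogarithmic factors for the isotropic LASSO appear in \cite{CP}.
\end{itemize}

Finally, Theorem~\ref{thm:cone} is an analogue for bounded ensembles of Gordon's escape theorem for Gaussian matrices \cite{Gordon}. The small-ball method \cite{Tropp} also applies to general cones. It depends on the probability that $|\langle a,h\rangle|$ is comparable to $\|\Sigma h\|_2$, which under \eqref{eq:cone} can be of order $1/r$.

\section{Proof}

The classical golfing scheme treats its errors on $T$ and on $T^c$ differently. The former are corrected in later rounds, and the latter are allowed to accumulate. A general cone has no support set, and our main new tool, Lemma~\ref{lem:factor}, provides a substitute. It yields one direction $u$ such that, on $D$, a sampling error is bounded by a small correctable term plus a multiple of $u$. The factor $\log n$ occurs only in that multiple. Dual incoherence is avoided by truncating the coefficients of the certificate and leaving the resulting bias to the next round.

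\subsection{Notation}

We first reduce Theorem~\ref{thm:cone} to real measurements of Hermitian matrices, using a dilation as in \cite{Gross}. Rescale so that $\mu=1$, and replace $D$ by its closure. Let $\zeta$ be uniform on $\{1,\mathrm i\}$ and independent of $a$, and put
\[
\tilde a=\begin{pmatrix}0&\zeta a\\ \bar\zeta a^*&0\end{pmatrix},\qquad
\tilde h=\frac12\begin{pmatrix}0&h\\h^*&0\end{pmatrix}.
\]
Then $\|\tilde a\|_\infty\le1$, $\|\tilde h\|_1=\|h\|_1$ and $\langle\tilde a,\tilde h\rangle=\re(\bar\zeta\langle a,h\rangle)$. Hence $\EE\langle\tilde a,\tilde h\rangle^2=\frac12\|\Sigma h\|_2^2$ and $\|\tilde A\tilde h\|_2\le\|Ah\|_2$. It therefore suffices to treat the dilated problem, in which $n$ and $r$ are doubled.

From here through Section~\ref{sec:noise} we work in the real space of Hermitian $n\times n$ matrices, with $\|a\|_\infty\le1$. We write
\[
\Gamma v=\EE[\langle a,v\rangle a],\qquad(v,h)=\langle\Gamma v,h\rangle,\qquad\gn h=(h,h)^{1/2},\qquad L=2\lceil\log n\rceil.
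\]
The cone $D$ is closed and convex, and $\|h\|_1\le\sqrt r\gn h$ on $D$. We assume
\begin{equation}\label{eq:m}
m\ge2^{19}r(L+\omega),
\end{equation}
which after the doubling follows from the hypothesis of Theorem~\ref{thm:cone}(i). Finally, set
\[
D_1=\{h\in D:\gn h\le1\},\qquad N(q)=\max_{h\in D_1}\langle q,h\rangle.
\]
The function $N$ is subadditive and $N(q)\le\sqrt r\|q\|_\infty$. In particular, it is $\sqrt r$-Lipschitz in the operator norm.

\subsection{Large deviation bounds}

We use Yurinskii's vector Bernstein inequality (cf.\ \cite[Section 6.3]{LT}). Since we apply it to a Lipschitz function other than the norm, we recall the proof.

\begin{proposition}\label{prop:bern}
Let $g_1,\dots,g_k$ be independent random vectors in a finite-dimensional normed space, with $\|g_i\|\le B$ and $\sum_i\EE\|g_i\|^2\le\sigma^2$. Let $Z=\Phi(\sum_ig_i)$, where $\Phi$ is real and $1$-Lipschitz. Then $\operatorname{Var}Z\le\sigma^2$, and
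\[
\Pr(Z\ge\EE Z+t)\le e^{-t^2/(4\sigma^2)}\qquad\text{for }0\le t\le\sigma^2/B.
\]
\end{proposition}

\begin{proof}
Let $\EE_i$ denote expectation given $g_1,\dots,g_i$, and let $Z_i=\Phi(\sum_{j\ne i}g_j)$. The martingale differences of $Z$ are $d_i=(\EE_i-\EE_{i-1})(Z-Z_i)$. As $|Z-Z_i|\le\|g_i\|$, we have $|d_i|\le2B$ and $\EE_{i-1}d_i^2\le\EE\|g_i\|^2$. This proves the variance bound. The inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives $\EE e^{\theta(Z-\EE Z)}\le e^{\theta^2\sigma^2}$ for $0\le\theta\le1/(2B)$. Take $\theta=t/(2\sigma^2)$.
\end{proof}

\subsection{Fundamental estimates}

For a density matrix $p$, that is, $p\ge0$ and $\tr p=1$, define a norm and its dual by
\[
\phi(q)=\tn q^2=\tr(pq^2)+\frac1L\|q\|_L^2,\qquad\tn h_*=\max_{\tn q\le1}\langle q,h\rangle.
\]
Here $\|q\|_L=(\tr q^L)^{1/L}$ is the Schatten norm. The function $\phi$ is differentiable.

\begin{lemma}[Smoothness]\label{lem:smooth}
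For all Hermitian $q,b$, we have $\phi(q+b)\le\phi(q)+\langle\nabla\phi(q),b\rangle+4\|b\|_\infty^2$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{BCL}, for all matrices $q,b$ and all $L\ge2$,
\[
\|q+b\|_L^2+\|q-b\|_L^2\le2\|q\|_L^2+2(L-1)\|b\|_L^2.
\]
Moreover, $\tr(pb^2)+\|b\|_L^2\le(1+n^{2/L})\|b\|_\infty^2\le4\|b\|_\infty^2$. So $t\mapsto\phi(q+tb)-4t^2\|b\|_\infty^2$ is midpoint concave and continuous, hence concave. It therefore lies below its tangent at $0$.
\end{proof}

The next lemma is a non-commutative Rosenthal inequality in $L_1$. Inequalities of this kind are due to Junge and Xu \cite{Junge,JX}. We give a direct proof, which combines a Riesz-type product with a bootstrap in the style of Haagerup and Musat \cite{HM}.

\begin{lemma}[Independent copies]\label{lem:copies}
Let $q,h$ be random Hermitian matrices on a finite probability space, and let $M\ge1$ be an integer. Suppose that $\|q\|_\infty\le\sqrt M$ and $\|\EE q^2\|_\infty\le1$. If the $h_j$ are independent copies of $h$ and the $\epsilon_j$ are independent uniform signs, then
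\[
\EE\langle q,h\rangle\le\frac3{\sqrt M}\,\EE\Big\|\sum_{j=1}^M\epsilon_jh_j\Big\|_1.
\]
\end{lemma}

\begin{proof}
For random matrices $z$ on the given space, not necessarily Hermitian, consider the norm
\[
\nu(z)=\max\big\{M^{-1/2}\sup\|z\|_\infty,\ \|\EE z^*z\|_\infty^{1/2}\big\}.
\]
For deterministic $X,Y$ it satisfies $\nu(XzY)\le\|X\|_\infty\,\nu(z)\,\|Y\|_\infty$. Let $\Theta$ be the maximum of $\EE\langle q,h\rangle$ over Hermitian $q$ with $\nu(q)\le1$. We may assume that $q$ attains it. Put
\[
R=\EE\cos(q/\sqrt M),\qquad z=\sqrt M\sin(q/\sqrt M),\qquad q'=\frac1M\sum_{j=1}^MR^{j-1}zR^{M-j}.
\]
The matrix $q'$ is Hermitian.

We claim that $\nu(q-q')\le2/3$. Since $|t-\sin t|\le|t|/6$ for $|t|\le1$, we have $\nu(q-z)\le1/6$. Since $1-t^2/2\le\cos t\le1$, we have $(1-\frac1{2M})\Id\le R\le\Id$, and so $\|\Id-R^j\|_\infty\le j/(2M)$. The claim now follows from
\[
q-R^{j-1}zR^{M-j}=(\Id-R^{j-1})q+R^{j-1}q(\Id-R^{M-j})+R^{j-1}(q-z)R^{M-j}.
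\]
By the definition of $\Theta$, the claim gives $\EE\langle q',h\rangle\ge\Theta/3$.

Now take independent copies $(q_j,h_j)$ of $(q,h)$, and let $U_j=\exp(\mathrm i\epsilon_jq_j/\sqrt M)$. Then $\EE U_j=R$, and the average of $\epsilon_jU_j$ over $\epsilon_j$ is $\mathrm i\sin(q_j/\sqrt M)$. By independence,
\[
\EE\tr\Big(U_1\cdots U_M\sum_j\epsilon_jh_j\Big)=\mathrm i\sqrt M\,\EE\langle q',h\rangle.
\]
As $U_1\cdots U_M$ is unitary, the left side has modulus at most $\EE\|\sum_j\epsilon_jh_j\|_1$.
\end{proof}

\subsection{Convex geometry}

The first lemma is the standard projection onto a convex cone.

\begin{lemma}[Representation]\label{lem:rep}
For every $q$ there is a $v$ with $\gn v\le N(q)$ such that $\langle q,h\rangle\le(v,h)$ for all $h\in D$.
\end{lemma}

\begin{proof}
Since $\gn h^2\ge\|h\|_1^2/r$ on $D$, the concave function $\langle q,h\rangle-\frac12\gn h^2$ attains its maximum over $D$. Let $v$ be the maximizer of least Frobenius norm, which depends measurably on $q$. Differentiating along $v+th$, $t\ge0$, gives $\langle q,h\rangle\le(v,h)$. Differentiating along $tv$ gives $\gn v^2=\langle q,v\rangle\le N(q)\gn v$.
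\end{proof}

The minimax step in the next proof follows the pattern of Grothendieck--Pietsch factorization (see \cite{Pisier}), which corresponds to the case where $D$ is a subspace.

\begin{lemma}[Factorization]\label{lem:factor}
There are a density matrix $p$ and a matrix $u$ with $\gn u\le1$ such that
\begin{equation}\label{eq:factor}
\tn h_*\le6\sqrt r\,\big(\gn h+\sqrt L\,(u,h)\big)\qquad\text{for all }h\in D.
\end{equation}
\end{lemma}

For orientation, consider $D=D(x)$ with $x$ sparse and the ensemble isotropic. One should then think of $p$ as uniform on $T$, and of $u$ as $-\sgn(x)/\sqrt s$, so that $\sqrt s\,(u,h)$ bounds $\|h_{T^c}\|_1$.

\begin{proof}
Let $(q,h)$ be a random pair taking finitely many values, with $\|q\|_\infty\le\sqrt L$ and $h\in D_1$. Put
\[
\sigma^2=\max\{1,\|\EE q^2\|_\infty\}\le L,\qquad M=\lceil L/\sigma^2\rceil\le2L/\sigma^2.
\]
In the notation of Lemma~\ref{lem:copies}, let $h_\pm=\sum_{j:\,\epsilon_j=\pm1}h_j$. Because $D$ is a convex cone, both $h_+$ and $h_-$ lie in $D$. By the parallelogram law,
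\begin{align*}
\EE\|h_+-h_-\|_1&\le\sqrt r\,\EE\big(\gn{h_+}+\gn{h_-}\big)\\
&\le\sqrt r\,\big(\EE\gn{h_++h_-}^2+\EE\gn{h_+-h_-}^2\big)^{1/2}\\
&\le\sqrt r\,\big(2M+M^2\gn{\EE h}^2\big)^{1/2}.
\end{align*}
Lemma~\ref{lem:copies}, applied to $q/\sigma$, now gives
\begin{equation}\label{eq:avg}
\EE\langle q,h\rangle\le3\sqrt{2r}\,\big(\sigma+\sqrt L\gn{\EE h}\big)
\le3\sqrt{2r}\,\Big(1+\tfrac14\|\EE q^2\|_\infty+\sqrt L\gn{\EE h}\Big).
\end{equation}

Let $\mathcal P$ be the set of pairs $(p,u)$ in which $p$ is a density matrix and $u$ lies in the range of $\Gamma$ with $\gn u\le1$. This set is compact and convex. For $\|q\|_\infty\le\sqrt L$ and $h\in D_1$, define an affine function on $\mathcal P$ by
\[
\Psi_{q,h}(p,u)=\langle q,h\rangle-3\sqrt{2r}\,\Big(1+\tfrac14\tr(pq^2)+\sqrt L\,(u,h)\Big).
\]
By \eqref{eq:avg}, every finite convex combination of these functions is non-positive somewhere on $\mathcal P$. Indeed, choose $p$ and $u$ with $\tr(p\,\EE q^2)=\|\EE q^2\|_\infty$ and $(u,\EE h)=\gn{\EE h}$. By the minimax theorem, any finitely many of the functions are non-positive at a common point. By compactness, all of them are non-positive at a common point $(p,u_0)$.

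If $\tn q\le1$, then $\|q\|_\infty\le\sqrt L$ and $\tr(pq^2)\le1$. With $u=u_0/\sqrt2$, we conclude that $\langle q,h\rangle\le6\sqrt r(1+\sqrt L(u,h))$ for $h\in D_1$. Homogeneity gives \eqref{eq:factor}.
\end{proof}

We fix these $p$ and $u$ from now on. They depend on the ensemble and on $D$, but not on the sample. Call $v$ \emph{certified} if there is a $\beta\in[0,\frac12]$ such that
\begin{equation}\label{eq:cert}
(v,h)\le6\|Ah\|_2+\beta\,(u,h)+\frac{\gn h}{4n}\qquad\text{for all }h\in D.
\end{equation}
Let $\{w_j\}$ be a basis of the range of $\Gamma$ that is orthonormal for $(\cdot,\cdot)$. It has at most $n^2$ elements.

\begin{lemma}[Inexact duality]\label{lem:inexact}
If $u$ and all $\pm w_j$ are certified, then every $h\in D$ satisfies
\begin{equation}\label{eq:duality}
\gn h\le24n\|Ah\|_2\qquad\text{and}\qquad(u,h)\le24\|Ah\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Put $E=6\|Ah\|_2+\gn h/(4n)$. Inequality \eqref{eq:cert} for $v=u$ gives $(u,h)\le2E$. For $v=\pm w_j$ it then gives $|(w_j,h)|\le2E$. Summing squares, $\gn h\le2nE=12n\|Ah\|_2+\frac12\gn h$. This is the first claim. It implies $E\le12\|Ah\|_2$, and the second claim follows.
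\end{proof}

\subsection{Construction of the certificate}

We begin with a single round of the scheme.

\begin{lemma}[One round]\label{lem:round}
Fix $v$ with $\gn v\le1$ and an integer $k\ge2^{15}r$, and put $\beta(k)=36\sqrt{rL/k}$. With probability at least $1-2e^{-k/(256r)}$, there are $y\in\RR^k$ and $v'$ with $\|y\|_2^2\le2/k$ and $\gn{v'}\le1$ such that
\begin{equation}\label{eq:round}
(v,h)\le\sum_{i=1}^ky_i\langle a_i,h\rangle+\beta(k)\,(u,h)+\tfrac12(v',h)\qquad\text{for all }h\in D.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(a)=\langle a,v\rangle$ if $|\langle a,v\rangle|\le8\sqrt r$, and $f(a)=0$ otherwise. Then $\EE f^2\le1$. Put
\[
y_i=f(a_i)/k,\qquad g_i=y_ia_i,\qquad\xi=\EE[f(a)a]-\sum_{i=1}^kg_i.
\]
We have $\|g_i\|_\infty\le8\sqrt r/k$ and $\sum_i\EE\|g_i\|_\infty^2\le1/k$.

\emph{The bias.} Since $\|a\|_\infty\le1$ and $|\langle a,v\rangle-f(a)|\le\langle a,v\rangle^2/(8\sqrt r)$,
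\begin{equation}\label{eq:bias}
N\big(\Gamma v-\EE[f(a)a]\big)\le\sqrt r\,\EE|\langle a,v\rangle-f(a)|\le\tfrac18.
\end{equation}

\emph{The fluctuation.} The matrix $\xi$ is the sum of the independent centered terms $\EE g_i-g_i$. Applying Lemma~\ref{lem:smooth} to one term at a time,
\[
\EE\tn\xi^2\le4\sum_i\EE\|g_i-\EE g_i\|_\infty^2\le16/k.
\]
So $\tn\xi\le6/\sqrt k$ with probability at least $1/2$. On that event, \eqref{eq:factor} shows that
\[
Z:=N\big(\xi-\beta(k)\Gamma u\big)\le36\sqrt{r/k}.
\]
Now $Z/\sqrt r$ is a $1$-Lipschitz function of $\sum_ig_i$ in the operator norm. Proposition~\ref{prop:bern} gives $\operatorname{Var}Z\le r/k$. A mean exceeds a median by at most one standard deviation, so $\EE Z\le37\sqrt{r/k}\le1/4$. The tail bound with $t=1/(8\sqrt r)$ then yields
\begin{equation}\label{eq:Z}
\Pr(Z>3/8)\le e^{-k/(256r)}.
\end{equation}

\emph{The coefficients.} Apply Proposition~\ref{prop:bern} to the scalars $f(a_i)^2/k$, with $B=\sigma^2=64r/k$ and $t=1$. It shows that $\|y\|_2^2\le2/k$ except with probability $e^{-k/(256r)}$.

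Outside the two exceptional events, \eqref{eq:bias} and \eqref{eq:Z} give $N(q)\le1/2$ for $q=\Gamma v-\sum_ig_i-\beta(k)\Gamma u$. Lemma~\ref{lem:rep}, applied to $2q$, supplies $v'$.
\end{proof}

We iterate this step and discard unsuccessful batches, as in \cite{Gross,CP,KG}. The additive dependence on $\omega$ comes from letting the batch sizes decrease geometrically and bounding the total number of discarded samples in one estimate.

\begin{lemma}[Golfing]\label{lem:golf}
Under \eqref{eq:m}, a fixed $v$ with $\gn v\le1$ is certified with probability at least $1-8n\,e^{-m/(1024r)}$.
\end{lemma}

\begin{proof}
Extend the sample to an infinite i.i.d.\ sequence. Put
\[
J=\lceil\log_2(4n)\rceil\le3L,\qquad k_j=\big\lceil2^{15}r+2^{-j}m/8\big\rceil\quad(0\le j<J).
\]
Start with $v_0=v$. In round $j$, read consecutive fresh batches of $k_j$ samples until the construction of Lemma~\ref{lem:round} succeeds for $v_j$. Let $v_{j+1}$ be the resulting $v'$.

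Multiply \eqref{eq:round} for round $j$ by $2^{-j}$ and add. The sum telescopes to
\[
(v,h)\le\sum_iy_i\langle a_i,h\rangle+\beta\,(u,h)+2^{-J}(v_J,h)\qquad(h\in D),
\]
where $y$ is supported on the accepted batches. These are disjoint, and $k_j\ge2^{-j}m/8$. Hence, using \eqref{eq:m},
\[
\|y\|_2^2\le\sum_j4^{-j}\frac2{k_j}\le\frac{32}m,\qquad
\beta=\sum_j2^{-j}\beta(k_j)\le\frac{36\sqrt{8rL/m}}{1-2^{-1/2}}\le\frac12.
\]
If at most $m$ samples were read, the Cauchy--Schwarz inequality gives \eqref{eq:cert}.

The accepted batches contain $\sum_jk_j\le m/4+J(2^{15}r+1)\le m/2$ samples. Let $W_j$ be the number of samples discarded in round $j$. Given the earlier rounds, at least $i$ batches are discarded in round $j$ with probability at most $(2e^{-k_j/(256r)})^i$. Therefore
\[
\EE\big[e^{W_j/(512r)}\,\big|\,\text{earlier rounds}\big]\le\sum_{i\ge0}\big(2e^{-k_j/(512r)}\big)^i\le2.
\]
By Markov's inequality, $\Pr(\sum_jW_j>m/2)\le2^Je^{-m/(1024r)}$. Finally, $2^J\le8n$.
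\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}(i)]
By Lemma~\ref{lem:golf} and a union bound, the hypothesis of Lemma~\ref{lem:inexact} fails with probability at most
\begin{equation}\label{eq:union}
(2n^2+1)\,8n\,e^{-512(L+\omega)}\le\tfrac12e^{-\omega}.
\end{equation}
Otherwise every $h\in D\cap\ker A$ has $\|h\|_1\le\sqrt r\gn h=0$, by \eqref{eq:duality}.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{Noise}\label{sec:noise}

Part (ii) of Theorem~\ref{thm:cone} needs one more estimate. Its proof charges corrections at all scales to a single potential. This idea is due to Burstein, Iosevich and Krause \cite{BIK}, who use relative entropy where we use $\phi$. The counting is a sample compression argument in the sense of \cite{LW}.

\begin{lemma}\label{lem:uniform}
There is an absolute constant $C_1$ such that, under \eqref{eq:m} and with probability at least $1-\frac12e^{-\omega}$, every $h\in D$ with $\gn h=1$ satisfies
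\begin{equation}\label{eq:uniform}
\frac14\le96\|Ah\|_2^2+C_1\tn h_*^2\,\frac{\log m}m.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_{m+1},\dots,a_{2m}$ be a second independent sample, with sampling matrix $A'$. Put $\theta_j=2^{-j}\sqrt r$ for $1\le j\le I$, where $I$ is the first index with $\theta_I\le1/8$. Note that $I\le m$. A \emph{record} $w$ of length $K$ is a list of $K$ triples $(\epsilon,j,i)$ with $\epsilon=\pm1$, $j\le I$ and $i\le2m$. It defines the matrix $q_w=\frac18\sum\epsilon\theta_ja_i$, where the sum runs over the list. There are at most $(4m^2)^K$ records of length $K$.

\emph{Comparing the two samples.} Fix a record $w$ of length $K$ and a level $j$. Let $X$ and $X'$ count the indices $i$ in the first and the second sample, respectively, for which $|\langle a_i,\nabla\phi(q_w)\rangle|>2\theta_j$. Condition on the pairs $(a_i,a_{m+i})$ that contain an index occurring in $w$. These pairs contribute at most $K$ to $X'-2X$. The other pairs contribute independent terms $\delta'-2\delta$, where $\delta$ and $\delta'$ are independent Bernoulli variables with a common mean. Since $e^{1/3}-1\le1-e^{-2/3}$, we have $\EE e^{(\delta'-2\delta)/3}\le1$. Hence $\Pr(X'>2X+K+3t)\le e^{-t}$. By a union bound, the event $\mathcal E$ that
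\begin{equation}\label{eq:count}
X'\le2X+K+3\big(K\log(8m^2)+j+\omega+2\big)\qquad\text{for all }w\text{ and }j
\end{equation}
fails with probability at most $\sum_{K\ge0}\sum_{j\ge1}2^{-K}e^{-j-\omega-2}\le\frac14e^{-\omega}$.

\emph{Describing $h$ by records.} Let $h\in D$ with $\gn h=1$. Start with $q=0$ and go through the levels $j=1,\dots,I$ in order. As long as some $i\le2m$ and some sign $\epsilon$ satisfy $\epsilon\langle a_i,h-\nabla\phi(q)\rangle>\theta_j$, add $\epsilon\theta_ja_i/8$ to $q$. By Lemma~\ref{lem:smooth}, this lowers $\phi(q)-\langle q,h\rangle$ by at least $\theta_j^2/8-\theta_j^2/16=\theta_j^2/16$. That quantity starts at $0$ and is never below $-\tn h_*^2/4$. So the procedure stops, and the numbers $t_j$ of updates at level $j$ satisfy $\sum_jt_j\theta_j^2\le4\tn h_*^2$. At the end of level $j$, the matrix $q$ is given by a record of length $K_j=t_1+\dots+t_j$, and
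\[
\sum_jK_j\theta_j^2\le\tfrac43\sum_jt_j\theta_j^2\le\tfrac{16}3\tn h_*^2.
\]
At that moment $|\langle a_i,h-\nabla\phi(q)\rangle|\le\theta_j$ for all $i\le2m$. The counts for this record and this level therefore obey
\[
X\le\#\{i\le m:|\langle a_i,h\rangle|>\theta_j\},\qquad X'\ge\#\{i>m:|\langle a_i,h\rangle|>3\theta_j\}.
\]

\emph{Summing over levels.} We have $|\langle a_i,h\rangle|\le\sqrt r=2\theta_1$. For every real $z$ with $|z|\le2\theta_1$,
\[
z^2\le\frac9{64}+36\sum_{j:\,|z|>3\theta_j}\theta_j^2,\qquad\sum_{j:\,|z|>\theta_j}\theta_j^2\le\frac43z^2.
\]
Multiply \eqref{eq:count} by $36\theta_j^2/m$ and sum over $j$, using $3\sum_j\theta_j^2(j+\omega+2)\le5r\omega$. On $\mathcal E$, we obtain for all such $h$
\[
\|A'h\|_2^2\le\frac9{64}+\frac{180r\omega}m+96\|Ah\|_2^2+C_1\tn h_*^2\frac{\log m}m.
\]
The first two terms add up to at most $1/4$.

Now fix a first sample for which \eqref{eq:uniform} fails at some $h$, and fix that $h$. On $\mathcal E$ we must then have $\|A'h\|_2^2<1/2$. But $\|A'h\|_2^2$ has mean $1$ and variance at most $r/m$, so it is at least $1/2$ with probability at least $1/2$. Consequently \eqref{eq:uniform} fails with probability at most $2\Pr(\mathcal E^c)\le\frac12e^{-\omega}$.
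\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}(ii)]
By \eqref{eq:union} and Lemma~\ref{lem:uniform}, both \eqref{eq:duality} and \eqref{eq:uniform} hold with probability at least $1-e^{-\omega}$. Let $h\in D$ with $\gn h=1$. From \eqref{eq:factor} and \eqref{eq:duality} we get $\tn h_*\le6\sqrt r(1+24\sqrt L\|Ah\|_2)$. Hence
\[
\frac14\le96\|Ah\|_2^2+72C_1\frac{r\log m}m\big(1+576L\|Ah\|_2^2\big).
\]
If $m\ge Cr\log(2r)$ with $C$ large enough, then $72C_1r\log m/m\le1/8$. Rearranging gives $1\le C\Lambda\|Ah\|_2^2$.
\end{proof}

\subsection{Low rank and approximate sparsity}

We return to the notation of the introduction and prove the rest of Corollary~\ref{cor}.

For (b), let $P$ and $Q$ project onto the ranges of $x$ and $x^*$, and put $h_\perp=(\Id-P)h(\Id-Q)$. Deleting off-diagonal blocks does not increase the nuclear norm, so
\[
\|x+th\|_1\ge\|x\|_1-t\|PhQ\|_1+t\|h_\perp\|_1.
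\]
For $h\in D(x)$ this gives $\|h_\perp\|_1\le\|PhQ\|_1\le\sqrt s\|h\|_2$. The matrix $h-h_\perp$ has rank at most $2s$ and Frobenius norm at most $\|h\|_2$. Thus $\|h\|_1\le(1+\sqrt2)\sqrt s\|h\|_2$, and Theorem~\ref{thm:cone}(i) applies with $r=6\mu s/\lambda$.

For (c), append to $a$ a coordinate $\pm\sqrt\mu$ with an independent uniform sign. Put $\rho=\sqrt{\mu s/\lambda}\ge1$ and consider the convex cone
\[
D=\big\{(h,t)\in\CC^n\times[0,\infty):\ \re\langle\sgn(x_T),h\rangle+\|h_{T^c}\|_1\le\rho t\big\}.
\]
On $D$ we have $\|h\|_1+t\le2\|h_T\|_1+2\rho t$, and hence $\mu(\|h\|_1+t)^2\le8\rho^2(\|\Sigma h\|_2^2+\mu t^2)$. This is \eqref{eq:cone} for the enlarged ensemble. Let $h=x^\star-x$ and $t=2\|x_{T^c}\|_1/\rho$. The inequality $\|x^\star\|_1\le\|x\|_1$ implies $(h,t)\in D$, and feasibility implies $\|Ah\|_2\le2\eta$. Theorem~\ref{thm:cone}(ii) gives $\sqrt\lambda\|h\|_2\le C\sqrt\Lambda(2\eta+\sqrt\mu\,t)$, which is the claim.\qed

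\subsection{Lower bounds}

The first construction elaborates on the Dirac comb example of \cite{CRT,CP}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $d=n/s$, and let $\chi_1,\dots,\chi_s$ be the rows of the $s\times s$ Walsh matrix, with $\chi_1=(1,\dots,1)$. With probability $1-1/\mu$, set $a=0$. Otherwise choose $j$ uniformly, set $a=\sqrt\mu\,\chi_j\otimes\epsilon$ with $\epsilon$ uniform on $\{\pm1\}^d$, and say that $a$ has \emph{type} $j$. This ensemble is isotropic. Only measurements of type $j$ can be non-zero on $\chi_j\otimes e_i$. Let $x=\chi_1\otimes e_1$ and $t=m/(\mu s)$, and suppose that $x$ is recovered with probability at least $1-e^{-\omega}>1/2$.

If type $j$ does not occur in the sample, then $x-\chi_j\otimes e_1$ is feasible and has $\ell_1$-norm at most $s$, so recovery fails. For each $j$ this has probability $(1-1/(\mu s))^m\ge e^{-2t}$. Hence $\omega\le2t$.

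Let $Z$ be the number of missing types. Its summands are negatively correlated, so $\operatorname{Var}Z\le\EE Z$. Chebyshev's inequality gives $1/2\le\Pr(Z=0)\le1/\EE Z\le e^{2t}/s$. Hence $\log s\le2t+\log2$.

Let $R$ be the number of measurements of type $1$. Then $\Pr(R>4t)\le1/4$. Given the types, the $d$ vectors $A(\chi_1\otimes e_i)$ are i.i.d.\ and take at most $2^R$ values. Recovery requires that the first of them differ from all the others. By symmetry, this has probability at most $2^R/d$. Thus $1/2\le1/4+2^{4t}/d$, that is, $\log d\le(4t+2)\log2$.

Adding the three bounds and using $t\ge1/2$, we get $\log n+\omega\le(4+10\log2)t\le11t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walsh}]
We use \cite[Theorem 3.1]{BLLMR}, which provides a constant $c_0>0$ with the following property. Let $K$ be a power of two with $\min\{K,n/K\}\ge(\log_2n)^{12}$. If each Walsh row is kept independently with probability at most $c_0(K/n)\log K\log(n/K)$, then with probability $1-o(1)$ the kernel contains a non-zero $K$-sparse vector.

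Put $C_0=12/c_0$ and $c=1/(16C_0)$, and choose a power of two $K$ with $C_0m\le K\log^2n<2C_0m$. For large $n$ we have $n^{1/3}\le K\le s/4$, and so $c_0K\log K\log(n/K)\ge2m$. A Poisson number of draws with mean $2m$ selects each row independently with probability at most $2m/n$. That number is at least $m$ with probability $1-o(1)$. Hence, with probability $1-o(1)$, there is a $K$-sparse $g\in\ker A$ with $\|g\|_1=1$. This proves (a).

Let $h=g-\sgn(x)/s$. For small $t>0$ we have $\|x+th\|_1\le(\|x\|_1-t)+t$, so $h\in D(x)$. Also $\|h\|_2\ge K^{-1/2}-s^{-1/2}\ge\frac12K^{-1/2}$. The variable $\|A\sgn(x)\|_2^2$ has mean $s$ and variance at most $s^3/m$. Thus $\|Ah\|_2^2\le2/s$, except with probability $s/m=o(1)$. It follows that $\|h\|_2^2\ge\frac s{8K}\|Ah\|_2^2$, which gives (b).
\end{proof}

\section{Conclusion and Outlook}

Over all ensembles with given $\mu/\lambda$, the worst-case number of measurements needed to recover a fixed sparse vector by $\ell_1$-minimization has order $(\mu/\lambda)s(\log n+\omega)$. Dual incoherence is not needed. The upper bound uses only the convexity of the descent cone and inequality \eqref{eq:cone}, so it applies equally to other convex regularizers and constraints.

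Two questions remain. We do not know whether the term $r\log r$ in the hypothesis of Theorem~\ref{thm:cone}(ii) is necessary; it matters only when $r$ grows faster than every power of $n$. Also, our matrix results rest on a bound for the operator norm of the measurements, which is too restrictive for matrix completion. It would be useful to have a version of Lemma~\ref{lem:factor} based on incoherence relative to the unknown matrix.

\begin{thebibliography}{99}
\small

\bibitem{ABG} B.~Adcock, S.~Brugiapaglia, A.~Gupta, The devil in the (de)tails: an improved recovery guarantee for sparse approximation, arXiv:2606.26459.

\bibitem{AS} G.~S.~Alberti, M.~Santacesaria, Infinite dimensional compressed sensing from anisotropic measurements and applications to inverse problems in PDE, arXiv:1710.11093.

\bibitem{BCL} K.~Ball, E.~A.~Carlen, E.~H.~Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, Invent.\ Math.\ 115 (1994) 463--482.

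\bibitem{BLLMR} J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek, S.~Rao, An improved lower bound for sparse reconstruction from subsampled Walsh matrices, Discrete Analysis 2023:3, arXiv:1903.12135.

\bibitem{BDJR} S.~Brugiapaglia, S.~Dirksen, H.~C.~Jung, H.~Rauhut, Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs, Appl.\ Comput.\ Harmon.\ Anal.\ 53 (2021).

\bibitem{BIK} W.~Burstein, A.~Iosevich, B.~Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568.

\bibitem{CP} E.~J.~Cand\`es, Y.~Plan, A probabilistic and RIPless theory of compressed sensing, IEEE Trans.\ Inform.\ Theory 57 (2011) 7235--7254.

\bibitem{CRT} E.~J.~Cand\`es, J.~Romberg, T.~Tao, Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information, IEEE Trans.\ Inform.\ Theory 52 (2006) 489--509.

\bibitem{CA} I.~Y.~Chun, B.~Adcock, Compressed sensing and parallel acquisition, arXiv:1601.06214.

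\bibitem{Donoho} D.~L.~Donoho, Compressed sensing, IEEE Trans.\ Inform.\ Theory 52 (2006) 1289--1306.

\bibitem{vdGB} S.~van de Geer, P.~B\"uhlmann, On the conditions used to prove oracle results for the Lasso, Electron.\ J.\ Stat.\ 3 (2009) 1360--1392.

\bibitem{Gordon} Y.~Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\RR^n$, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math.\ 1317, Springer, 1988.

\bibitem{Gross} D.~Gross, Recovering low-rank matrices from few coefficients in any basis, IEEE Trans.\ Inform.\ Theory 57 (2011) 1548--1566.

\bibitem{HM} U.~Haagerup, M.~Musat, On the best constants in noncommutative Khintchine-type inequalities, J.\ Funct.\ Anal.\ 250 (2007) 588--624.

\bibitem{HR} I.~Haviv, O.~Regev, The restricted isometry property of subsampled Fourier matrices, in: Proc.\ SODA 2016.

\bibitem{Junge} M.~Junge, Operator spaces and Araki--Woods factors: a quantum probabilistic approach, Int.\ Math.\ Res.\ Pap.\ (2006).

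\bibitem{JX} M.~Junge, Q.~Xu, Noncommutative Burkholder/Rosenthal inequalities II: applications, arXiv:0705.1952.

\bibitem{KG} R.~Kueng, D.~Gross, RIPless compressed sensing from anisotropic measurements, Linear Algebra Appl.\ 441 (2014) 110--123, arXiv:1205.1423.

\bibitem{LT} M.~Ledoux, M.~Talagrand, Probability in Banach Spaces, Springer, 1991.

\bibitem{LW} N.~Littlestone, M.~Warmuth, Relating data compression and learnability, manuscript, 1986.

\bibitem{Pisier} G.~Pisier, Grothendieck's theorem, past and present, Bull.\ Amer.\ Math.\ Soc.\ 49 (2012) 237--323.

\bibitem{RZ} M.~Rudelson, S.~Zhou, Reconstruction from anisotropic random measurements, IEEE Trans.\ Inform.\ Theory 59 (2013) 3434--3447.

\bibitem{TL} A.~Tasissa, R.~Lai, Low-rank matrix completion in a general non-orthogonal basis, arXiv:1812.05786.

\bibitem{Tropp} J.~A.~Tropp, Convex recovery of a structured signal from independent random linear measurements, arXiv:1405.1102.

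\end{thebibliography}

\end{document}
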